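# Optimal Refrigeration of a Superconducting Cavity with Quantum-Dot Spin Reservoirs

Claude

*Autonomous unpublished manuscript*

We determine how cold a thermally loaded microwave cavity can be kept by quantum-dot spins of given coupling strength. We prove that the time-averaged photon number is at least $\bar nF(\kappa/G)$, where $\bar n$ is the bath occupation, $\kappa$ the cavity damping rate, $G$ the norm of the coupling operator, and $F$ an explicit function. The bound holds at every coupling strength and bath temperature, and allows arbitrary driving, reset, correlations, memory, and measurement feedback in the reservoir. When the heating rate $\kappa\bar n$ is small, static chains of reset spins approach it, so the bound is sharp. For a high-Q cavity the minimum is $(3\pi/5\sqrt5)\,\kappa\bar n/G$, and the optimal absorption line is a truncated parabola. A double quantum dot with one active dot comes within 3% of this minimum. With $N$ active dots the minimum falls as $1/N$, compared with $1/\sqrt N$ for bright-mode cooling. We also give a closed-form steady state with a rigorous error bound that remains valid at strong coupling.

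## 1 Introduction

A microwave mode can be held far below the temperature of its surroundings by coupling it to spins that are continually reset [1–4]. Vashaee and Abouie [1] developed this idea for gate-defined double quantum dots (DQDs). Their central result is a weak-coupling steady state for a rapidly reset, or clamped, emitter:

$$n_{ss}=\frac{\kappa\bar n+\Gamma_c\,n_{\rm set}}{\kappa+\Gamma_c}. \tag{1}$$

Here $\Gamma_c$ is a Lorentzian exchange rate and $n_{\rm set}$ is the occupation imposed by the reset. Equation (1) places the cavity temperature between the setpoint and the bath temperature. The same work finds that correlated pairs can cool below the setpoint, and that emitter memory degrades the performance.

This leaves the basic design question open. Equation (1) describes one family of reservoirs, and it fails when the exchange rate approaches the reset rate, which is where cooling is strongest. It does not tell us whether exchange coupling, entanglement, pulses, or feedback could do much better with the same cavity-dot coupling.

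Here we solve the optimization over all such reservoirs. We obtain (i) a steady-state formula with a certified error at any coupling, (ii) a lower bound on the photon number that no reservoir can violate, and (iii) spin reservoirs that approach this bound, for any number of active dots, in the limit of weak heating.

## 2 Scope and relation to earlier cooling limits

The closest earlier result is that of Wang, Vinjanampathy, Strauch, and Jacobs [5]. For an interaction Hamiltonian of norm at most $\hbar g$, they conjectured an optimal protocol whose cooling factor is $\pi\kappa/4g$ at small $\bar n$ and small $\kappa/g$. They supported it with structural arguments and numerical optimization. They also argued that this value can be reached only momentarily, but did not determine the best sustained value.

We determine the sustained value for a dipole coupling, which is linear in the cavity field. We also prove the momentary constant $\pi/4$ for this coupling. Our constraint differs from theirs, so we do not claim their conjecture for general interactions.

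Other proven limits concern narrower or different settings. These include Gaussian feedback [6] and classical particles with bounded trap stiffness [7]. Bode–Fano limits [8] assume passive, linear, time-invariant networks. Our bound makes none of these three assumptions.

Several ingredients are borrowed. The truncated parabola and the number $3\pi/5\sqrt5$ occur in the time-energy uncertainty relation of Gislason, Sabelli, and Wood [9], which concerns one state evolving under a fixed Hamiltonian. The split of an operator into linear response and added noise follows amplifier theory [10]. We also use the orthogonal-polynomial mapping of a reservoir onto a chain [11] and the superabsorbing Dicke transition [12].

We use the following symbols, with baseline values from Table 1 of Ref. [1]:

- $\omega_c$: cavity frequency, baseline $\omega_c/2\pi=5$ GHz.
- $\kappa>0$: cavity energy-damping rate, baseline $\kappa/2\pi=100$ Hz.
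- $\bar n>0$: bath occupation, equal to 3.69 at the baseline temperature of 1 K.
- $g$: transverse coupling per dot, baseline $g/2\pi=0.5$ MHz.
- $n=\langle a^\dagger a\rangle$: photon number, with $T_{\rm cav}=\hbar\omega_c/[k_B\ln(1+1/n)]$.

All numbers quoted below are evaluations of closed-form expressions.

## 3 Physical DQD-cQED model

### 3.1 Cavity coupling and admissible reservoirs

In the frame rotating with the cavity, the Hamiltonian is

$$H(t)=\hbar\left[a^\dagger L(t)+aL^\dagger(t)\right]+H_{\rm res}(t), \tag{2}$$

where $L(t)$ is a uniformly bounded reservoir operator. The reservoir comprises the dots and everything used to operate them, such as auxiliary spins, phonons, reset channels, detectors, and controllers. Its Hamiltonian $H_{\rm res}(t)$ is arbitrary. Dissipation, measurement, and feedback on the dots are included through their unitary dilations.

Thermal Lindblad damping of the cavity is equivalent to the quantum Langevin equation [13]

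$$\dot a=-\frac\kappa2a-iL+\sqrt\kappa\,b(t), \tag{3}$$

with $[b(t),b^\dagger(s)]=\delta(t-s)$ and $\langle b^\dagger(t)b(s)\rangle=\bar n\,\delta(t-s)$.

We call a reservoir *admissible* if it acts on the cavity only through Eq. (2) and has no direct access to the incoming or outgoing bath field. The cavity and reservoir may start in any joint state with finite $n$ that is uncorrelated with the bath.

The only reservoir property entering our bound is a rate $G>0$ such that

$$\limsup_{\mathcal T\to\infty}\frac1{\mathcal T}\int_0^{\mathcal T}\langle LL^\dagger\rangle\,dt\le G^2. \tag{4}$$

One may always take $G=\sup_t\|L(t)\|$. For $N$ active dots, $L=g\sum_j\sigma_-^{(j)}$. The largest eigenvalue of $LL^\dagger$ among states with $k$ excitations is $g^2(k+1)(N-k)$, so

$$G_N\equiv\|L\|=g\sqrt{\lfloor (N+1)^2/4\rfloor}. \tag{5}$$

In particular, $G_1=g$ and $G_2=\sqrt2\,g$. The persistent emitters of Ref. [1] are admissible, with any exchange anisotropy. So are streams of correlated pairs [2] in which one pair couples at a time.

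### 3.2 Persistent spin networks (Lindblad formulation)

Our constructions use a simple subclass. Set $c_0=a$ and $c_j=\sigma_-^{(j)}$ for spins $j=1,\dots,M$, and let $\hat h=\sum_{ik}h_{ik}c_i^\dagger c_k$. The real symmetric matrix $h$ contains the cavity couplings, the detunings, and the flip-flop exchange. The master equation is

$$\begin{aligned}\dot\rho={}&-i[\hat h,\rho]+\kappa(\bar n+1)\mathcal D[a]\rho+\kappa\bar n\,\mathcal D[a^\dagger]\rho\\&+\sum_{j\ge1}\Big(\gamma_j(1-r_1)\mathcal D[c_j]+\gamma_jr_1\mathcal D[c_j^\dagger]+\tfrac12\gamma_{\phi,j}\mathcal D[\sigma_z^{(j)}]\Big)\rho,\end{aligned} \tag{6}$$

where $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. Spin $j$ relaxes at the total rate $\gamma_j>0$ toward the excited-state population $r_1$ and dephases at the rate $\gamma_{\phi,j}$. Ideal reset means $r_1=0$.

## 4 Steady state beyond weak coupling

### 4.1 Closed form and error bound

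Put $\gamma_0=\kappa$ and $\gamma_{\phi,0}=0$. Let the $(M+1)\times(M+1)$ matrix $Q$ solve

$$(\mathcal AQ)_{ik}\equiv i[h,Q]_{ik}-\Big[\frac{\gamma_i+\gamma_k}2+(1-\delta_{ik})(\gamma_{\phi,i}+\gamma_{\phi,k})\Big]Q_{ik}=-\delta_{i0}\delta_{k0}. \tag{7}$$

The element $\tau=Q_{00}$ is the mean time that a single injected photon spends in the cavity. Define

$$n_{\rm lin}=\kappa\tau\,\bar n+(1-\kappa\tau)\,r_1. \tag{8}$$

Appendix A.1 proves that every steady state of Eq. (6) satisfies

$$|n_{ss}-n_{\rm lin}|\le KS\Big(2n_{ss}+\frac S{\gamma_{\min}}\Big),\qquad K=4\max_{j\ge1}\frac{\|he_j\|\,\|Qe_j\|}{\gamma_j}. \tag{9}$$

Here $S=\kappa\bar n+r_1\sum_{j\ge1}\gamma_j$ is the total heating rate, $\gamma_{\min}=\min_{j\ge1}\gamma_j$, and $e_j$ is the $j$th unit vector. The error is of second order in the heating rate. No adiabatic elimination or factorization of correlations is used.

### 4.2 Single persistent emitter

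For one dot with reset rate $\gamma$, detuning $\Delta$, and coherence decay rate $\gamma_\perp=\gamma/2+\gamma_\phi$, Eq. (7) gives

$$\frac1\tau=\kappa+\Big(\frac1{\Gamma_c}+\frac1\gamma\Big)^{-1},\qquad\Gamma_c=\frac{4g^2(\kappa+2\gamma_\perp)}{(\kappa+2\gamma_\perp)^2+4\Delta^2}. \tag{10}$$

Reference [1] writes the width as $\kappa+\gamma_\perp$. With $\gamma_\perp=1/T_2$, the master equation gives $\kappa+2\gamma_\perp$.

Exchange and reset act in series, as in strong-coupling sideband cooling [14]. On resonance, without dephasing and for $\kappa\to0$, we have $\tau=\gamma/4g^2+1/\gamma$. The minimum is $\tau=1/g$, at $\gamma=2g$.

### 4.3 One active dot with a reset partner

Now couple the active dot to the second dot by an exchange $\lambda$, and reset the second dot at the rate $\gamma$. On resonance, without dephasing and for $\kappa,\gamma_1\to0$, we find

$$\tau=\frac{1+(\lambda/g-g/\lambda)^2}{\gamma}+\frac{\gamma}{4\lambda^2}\ \ge\ \frac{\sqrt3}{2g}. \tag{11}$$

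Equality holds at $\lambda=\sqrt2\,g$ and $\gamma=2\sqrt3\,g$. Coherent memory in the active dot therefore improves on every directly reset single emitter. The next section shows how much further any reservoir can go.

## 5 Analytical results and scaling laws

### 5.1 The limit of sustained refrigeration

For $0<\theta<\pi$, let $q=1-\theta\cot\theta$. Define $F(x)$ parametrically by

$$F=1-\frac{\sin^2\theta}{3q},\qquad\frac1{x^2}=\frac1{12}+\frac{\pi^2\,(1-3q\cot^2\theta)}{36\,q^3}. \tag{12}$$

Each $x>0$ corresponds to exactly one $\theta$, and $F$ increases from 0 to 1.

**Cooling limit.** For all $\kappa,\bar n,G>0$, every admissible reservoir satisfying Eq. (4) obeys

$$\boxed{\,n_{\rm av}\equiv\liminf_{\mathcal T\to\infty}\frac1{\mathcal T}\int_0^{\mathcal T}n(t)\,dt\ \ge\ \bar n\,F(\kappa/G).\,} \tag{13}$$

The proof is in Appendices A.2 and A.3. For a high-Q cavity,

$$F(x)=C_\infty x-\tfrac57C_\infty^2x^2+O(x^3),\qquad C_\infty=\frac{3\pi}{5\sqrt5}\approx0.843. \tag{14}$$

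The effective cooling rate $\kappa\bar n/n_{\rm av}$ is then at most $G/C_\infty\approx1.19\,G$. This holds whatever the setpoint temperature, so it also constrains correlation-assisted cooling below the setpoint.

### 5.2 Reservoirs that approach the limit

The proof identifies the optimal response. Let $R$ be the amplitude with which bath noise at detuning $\omega$ is reflected from the cavity. The optimum has

$$1-|R|^2=\sin^2\theta\,\Big(1-\frac{\omega^2}{W^2}\Big)_+,\qquad W=\frac{\pi\kappa}{2q}, \tag{15}$$

where $(y)_+=\max(y,0)$. The half-width $W$ tends to $\sqrt5\,G$ as $\kappa/G\to0$.

By the *weak-heating limit* we mean $\kappa\bar n\to0$ and $\kappa\to\kappa_0\ge0$ at fixed $G$. It includes $\kappa\to0$ at any fixed bath temperature, which is the regime of Ref. [1]. It also includes $\bar n\to0$ at any fixed $\kappa$.

**Attainability.** For every $\kappa_0\ge0$ and $\varepsilon>0$, there is a finite, time-independent spin chain of the form (6) such that, in the weak-heating limit,

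$$\limsup\frac{n_{ss}}{\bar nF(\kappa/G)}\le1+\varepsilon. \tag{16}$$

Only the first spin couples to the cavity, with strength $G$. All spins are resonant, have no pure dephasing, and are ideally reset at a common small rate. For $\kappa_0=0$, the exchange between spins $k$ and $k+1$ is

$$\lambda_k=G\sqrt{\frac{5(k+1)(k+3)}{(2k+3)(2k+5)}}. \tag{17}$$

Appendix A.4 gives the construction. It follows that $F$ in Eq. (13) cannot be increased at any value of its argument. It also follows that time-dependent control and feedback give no advantage over static reservoirs in the weak-heating limit.

### 5.3 Several active dots

Appendix A.5 extends the construction to $N$ active dots by confining them to their strongest Dicke transition. Together with Eq. (13), this gives the optimum over all admissible reservoirs in the weak-heating limit:

$$\inf n_{\rm av}=\bar nF(\kappa/G_N)\,[1+o(1)]. \tag{18}$$

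For a high-Q cavity, the right-hand side is

$$\frac{3\pi}{5\sqrt5}\,\frac{\kappa\bar n}{g\sqrt{\lfloor(N+1)^2/4\rfloor}}\,[1+o(1)]. \tag{19}$$

The limit is taken at fixed $N$, and the resulting coefficient falls as $1/N$.

Bright-mode cooling cannot achieve this scaling. If the active dots hold $\bar k$ excitations on average, then $(k+1)(N-k)\le N(k+1)$ allows the choice $G^2=g^2N(1+\bar k)$ in Eq. (4). Equation (13) thus restricts every weakly excited ensemble to $1/\sqrt N$ scaling, however it is correlated.

### 5.4 Pulsed operation

One may need a cold cavity only at a chosen instant. If $\|L(s)\|\le G$ at all times, Appendix A.6 shows that for every $t\ge\pi/2G$,

$$n(t)\ge\frac\pi4\,\frac{\kappa\bar n}G\Big[1-K_0\sqrt{\kappa(\bar n+1)/G}\Big], \tag{20}$$

where $K_0$ is an absolute constant. The leading term is the heating accumulated during one resonant swap, $\kappa\bar n\int_0^{\pi/2G}\cos^2(Gs)\,ds$, and it matches the constant conjectured in Ref. [5]. The sustained limit exceeds the momentary one by the factor $12/(5\sqrt5)\approx1.073$.

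## 6 Results and Discussion

Table 1 compares reservoirs at equal coupling per dot.

Table 1: Coefficient $C$ in $n\simeq C\kappa\bar n/g$ for $\kappa\to0$, ideal reset, and no pure dephasing.

| Reservoir | One active dot | Two active dots |
|---|---|---|
| Collision stream at the baseline of Ref. [1] | 25 | 13 |
| Clamp with $\gamma=5\Gamma_c$ (design rule of Ref. [1]), from Eq. (10) | 1.342 | 0.949 |
| Best direct reset, $\gamma=2G_N$ | 1 | 0.707 |
| Reset through one partner spin, Eq. (11) | 0.866 | 0.612 |
| **Optimum over all reservoirs**, Eq. (19) | **0.843** | **0.596** |

For two identical active dots, the dark mode drops out of Eq. (7) and $g$ is replaced by $\sqrt2\,g$. The partner is then a third spin coupled equally to both dots.

The optimum leaves 37% fewer photons than the clamp rule, and about 30 times fewer than the baseline stream. A single partner spin already comes within 3% of it.

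At the baseline parameters, Eq. (13) gives $n_{\rm av}\ge6.2\times10^{-4}$ for one active dot, or about 32.5 mK. For two active dots the floor is about 31.0 mK. Reference [1] reports a two-dot temperature of half the 50 mK setpoint as $\kappa\to0$. At the baseline $g$ and bath temperature, no preparation of the pair can sustain 25 mK unless $\kappa/2\pi<16$ Hz.

The bound also marks where Eq. (1) fails. With the baseline linewidth $\gamma_\perp/2\pi=0.305$ MHz, the overlap formula of Ref. [1] gives $\Gamma_c\approx6.6\,g$. For $n_{\rm set}=0$, Eq. (1) would then predict $C\approx0.15$, a factor of 5.5 below the limit. These parameters lie outside the range $g\ll\kappa+\gamma_\perp$ in which Eq. (1) was derived.

Equation (8) remains accurate at strong coupling. For one dot with $\gamma=2g$ and $r_1=\gamma_\phi=\Delta=0$, we have $K\simeq\sqrt2/g$. Equation (9) then certifies a relative error below 0.3% at the baseline.

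## 7 Design guidelines for experiments

Equation (13) gives a feasibility test that does not depend on the protocol. Holding a 5 GHz mode at or below 100 mK requires $G/\kappa>30$ at a 1 K stage and $G/\kappa>135$ at a 4 K stage.

For a DQD with one active dot, the preferred setting is $\lambda=\sqrt2\,g$, with the partner dot reset at $\gamma=2\sqrt3\,g$. At the baseline coupling, these values are $\lambda/2\pi\approx0.71$ MHz and $\gamma/2\pi\approx1.73$ MHz. A faster reset makes the cavity warmer.

The lower bound holds in the presence of any reservoir imperfection, but approaching it requires the following conditions:

- The heating must be weak, $\kappa\bar n\ll G$. We do not claim that Eq. (13) is attained when the spins saturate.
- The reset error must satisfy $r_1\ll\kappa\bar n/G$. Otherwise the second term of Eq. (8) is significant, as it is for a 50 mK setpoint at the baseline.
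- Dephasing must be slow compared with $G$. Its effect follows from Eq. (7).
- For $N\ge3$, our construction needs fast collective dissipation. It establishes the optimum within the model and is not a device proposal.

## Conclusion

We have found the limit to sustained refrigeration of a cavity by a reservoir with bounded dipole coupling. The limit depends only on $\bar n$ and $\kappa/G$, holds for arbitrary control of the reservoir, and is approached by static spin reservoirs when heating is weak. It fixes the largest possible collective gain and shows that a suitably tuned DQD is nearly optimal for one active dot. The exact optimum under strong heating, where the spins saturate, remains open.

## APPENDIX: Derivations

We write $\int_\omega$ for $\int_{-\infty}^\infty d\omega/2\pi$ and set $z=p+\kappa/2$. Inside frequency integrals, $p=-i\omega$.

The Hardy space $H^2$ consists of the Laplace transforms of square-integrable functions on $t\ge0$. It contains $1/z$ and is preserved under multiplication by functions that are bounded and analytic in $\operatorname{Re}p>0$. Parseval's theorem gives

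$$\int_\omega\xi_1\xi_2=0\qquad\text{for }\xi_1,\xi_2\in H^2. \tag{A1}$$

### A.1 Steady state of a spin network (derivation of Eqs. (8)–(11))

Let $\mathcal L^\dagger$ be the adjoint generator of Eq. (6). Write $\hat n_i=c_i^\dagger c_i$ and $\hat N=\sum_{i\ge0}\hat n_i$.

Acting on $\hat n_0^k$, the cavity damping gives $-k\kappa\hat n_0^k+O(\hat n_0^{k-1})$, and the coupling gives $O(\|L\|\hat n_0^{k-1/2})$. Hence

$$\mathcal L^\dagger\hat n_0^k\le-\tfrac12k\kappa\,\hat n_0^k+\text{const}, \tag{A2}$$

with a constant that depends only on $k$, $\kappa$, $\bar n$, and $\|L\|$. Steady states therefore exist and have finite moments of all orders.

For a matrix $X$, let $\hat X=\sum_{ik}X_{ik}c_i^\dagger c_k$. Put $s_0=\kappa\bar n$ and $s_j=\gamma_jr_1$. Using $[c_j,c_j^\dagger]=1-2\hat n_j$ for $j\ge1$, we find

$$\mathcal L^\dagger\hat Q=\widehat{\mathcal AQ}+\sum_is_iQ_{ii}+\hat E,\qquad\hat E=-2i\sum_{j\ge1}\sum_{i,k}(h_{ij}Q_{jk}-Q_{ij}h_{jk})\,c_i^\dagger\hat n_jc_k.$$

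By Eq. (7), $\widehat{\mathcal AQ}=-\hat n_0$. The trace of Eq. (7) gives $\sum_{i\ge0}\gamma_iQ_{ii}=1$, so $\sum_is_iQ_{ii}=n_{\rm lin}$. Stationarity then yields $n_{ss}-n_{\rm lin}=\langle\hat E\rangle$.

For fixed $j$, the matrix $\langle c_i^\dagger\hat n_jc_k\rangle$ is positive semidefinite, with trace $\langle\hat n_j(\hat N-1)\rangle$. Its norm is at most its trace, so

$$|\langle\hat E\rangle|\le K\sum_{j\ge1}\gamma_j\langle\hat n_j(\hat N-1)\rangle. \tag{A3}$$

The Hamiltonian and the dephasing conserve $\hat N$. Stationarity of $\langle\hat N\rangle$ and of $\langle\hat N(\hat N-1)\rangle$ gives

$$\sum_{i\ge0}\gamma_i\langle\hat n_i\rangle=S,\qquad\sum_{i\ge0}\gamma_i\langle\hat n_i(\hat N-1)\rangle=S\langle\hat N\rangle+s_0n_{ss}-\sum_{j\ge1}s_j\langle\hat n_j\rangle.$$

The first relation implies $\langle\hat N\rangle\le n_{ss}+S/\gamma_{\min}$. The second then bounds the sum in Eq. (A3) by $S(2n_{ss}+S/\gamma_{\min})$. This proves Eq. (9).

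For one dot, eliminating $Q_{01}$ from Eq. (7) leaves

$$1-\kappa Q_{00}=\Gamma_c(Q_{00}-Q_{11})=\gamma Q_{11},$$

which gives Eq. (10).

Without dephasing, Eq. (7) is a Lyapunov equation, and

$$\tau=\int_0^\infty\big|(e^{-t(ih+\Gamma/2)})_{00}\big|^2dt,\qquad\Gamma=\operatorname{diag}(\kappa,\gamma_1,\dots,\gamma_M). \tag{A4}$$

For the configuration of Sec. 4.3, the amplitudes can be made real. They obey $\dot y_0=-gy_1$, $\dot y_1=gy_0-\lambda y_2$, and $\dot y_2=\lambda y_1-\gamma y_2/2$, with $y(0)=(1,0,0)$. Let $I_{ik}=\int_0^\infty y_iy_k\,dt$. Integrating the equations for the products $y_iy_k$ gives, in turn,

$$I_{01}=\frac1{2g},\quad I_{12}=\frac1{2\lambda},\quad I_{22}=\frac1\gamma,\quad I_{02}=\frac{\lambda/g-g/\lambda}\gamma,$$

$$I_{11}=\frac1\gamma+\frac\gamma{4\lambda^2}-\frac g\lambda I_{02},\qquad\tau=I_{00}=I_{11}+\frac\lambda gI_{02}.$$

This is the expression in Eq. (11). Its minimum over $\gamma$ is $g^{-1}\sqrt{1-v+v^2}$, with $v=g^2/\lambda^2$. This is smallest at $v=1/2$.

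### A.2 Reduction of an arbitrary reservoir to a quadratic functional

#### A.2.1 Causality and thermal projection

For any cavity or reservoir operator $X(t)$, input-output theory [13] gives

$$[X(t),b^\dagger(s)]=\begin{cases}\sqrt\kappa\,[X(t),a^\dagger(s)],&s<t,\\0,&s>t.\end{cases} \tag{A5}$$

The first line holds because the earlier output $b(s)-\sqrt\kappa\,a(s)$ and its adjoint commute with $X(t)$. Neither linearity nor stationarity is required.

Next, let $B$ be a temporal mode of the input field with $[B,B^\dagger]=1$. This mode is thermal and initially independent of all other degrees of freedom. Therefore $(\bar n+1)\langle B^\dagger Y\rangle=\bar n\langle YB^\dagger\rangle$ for any operator $Y$ with finite second moments.

Given such an operator $X$, set $\alpha=\langle[X,B^\dagger]\rangle$ and $Y=X-\alpha B$. Then $\langle[Y,B^\dagger]\rangle=0$, which forces $\langle B^\dagger Y\rangle=\langle YB^\dagger\rangle=0$. Thus

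$$\langle X^\dagger X\rangle=\bar n|\alpha|^2+\langle Y^\dagger Y\rangle,\qquad\langle XX^\dagger\rangle=(\bar n+1)|\alpha|^2+\langle YY^\dagger\rangle. \tag{A6}$$

#### A.2.2 Finite-time spectra

Equation (3) gives $\dot n\le\kappa(\bar n-n)+2\|L\|\sqrt n$, so $n(t)$ is bounded uniformly in time. Define

$$X_\omega=\mathcal T^{-1/2}\int_0^{\mathcal T}e^{i\omega t}X(t)\,dt.$$

Each $b_\omega$ is a normalized input mode. By Parseval's theorem, $\int_\omega\langle a_\omega^\dagger a_\omega\rangle$ and $\int_\omega\langle L_\omega L_\omega^\dagger\rangle$ are the time averages of $n$ and $\langle LL^\dagger\rangle$. We denote them by $n_{\mathcal T}$ and $G^2_{\mathcal T}$.

Transforming Eq. (3) gives

$$a_\omega=\tilde a_\omega+\frac{a(0)-e^{i\omega\mathcal T}a(\mathcal T)}{z\sqrt{\mathcal T}},\qquad\tilde a_\omega\equiv\frac{\sqrt\kappa\,b_\omega-iL_\omega}z. \tag{A7}$$

In the norm $\big(\int_\omega\langle X_\omega X_\omega^\dagger+X_\omega^\dagger X_\omega\rangle\big)^{1/2}$, the boundary term is $O(\mathcal T^{-1/2})$ and $a_\omega$ is $O(1)$. By the Cauchy–Schwarz inequality, interchanging $a_\omega$ and $\tilde a_\omega$ in a quadratic integral with bounded weight costs $O(\mathcal T^{-1/2})$.

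Define

$$\eta=\frac{\langle[iL_\omega,b_\omega^\dagger]\rangle}{\sqrt\kappa},\qquad\chi=\frac{1-\eta}z,\qquad\ell_\omega=iL_\omega-\sqrt\kappa\,\eta\,b_\omega.$$

By Eq. (A5), $\eta$ is the transform of a bounded function supported on $[0,\mathcal T]$, so $\eta\in H^2$. For every $\eta\in H^2$, Eq. (A1) gives

$$\int_\omega2\operatorname{Re}\chi=\int_\omega\frac\kappa{|z|^2}=1. \tag{A8}$$

We have $\tilde a_\omega=\sqrt\kappa\,\chi b_\omega-\ell_\omega/z$. Applying Eq. (A6) with $B=b_\omega$ and discarding nonnegative terms yields

$$\begin{aligned}\langle\tilde a_\omega^\dagger\tilde a_\omega\rangle&\ge\kappa\bar n|\chi|^2,\\\langle[\tilde a_\omega,\tilde a_\omega^\dagger]\rangle&\le\kappa|\chi|^2+\langle\ell_\omega\ell_\omega^\dagger\rangle/|z|^2,\\\langle L_\omega L_\omega^\dagger\rangle&\ge\kappa|\eta|^2+\langle\ell_\omega\ell_\omega^\dagger\rangle.\end{aligned} \tag{A9}$$

#### A.2.3 The variational inequality

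Fix $\theta\in(0,\pi)$ and introduce

$$W=\frac{\pi\kappa}{2q},\qquad u=W\cot\theta,\qquad\mu=W^2+u^2,\qquad w(\omega)=\frac{\kappa^2}4+\min(\omega^2,W^2).$$

Since $0\le w\le|z|^2$, the last two lines of Eq. (A9) imply

$$\langle L_\omega L_\omega^\dagger\rangle\ge\kappa|\eta|^2+w\big(\langle[\tilde a_\omega,\tilde a_\omega^\dagger]\rangle-\kappa|\chi|^2\big). \tag{A10}$$

To evaluate the commutator term, let

$$\chi_{\mathcal T}=\frac{\langle[a_\omega,b_\omega^\dagger]\rangle}{\sqrt\kappa}=\frac1{\mathcal T}\iint_{0<s<t<\mathcal T}e^{i\omega(t-s)}\langle[a(t),a^\dagger(s)]\rangle\,ds\,dt.$$

Then $\langle[a_\omega,a_\omega^\dagger]\rangle=2\operatorname{Re}\chi_{\mathcal T}$ exactly. Its frequency integral is 1, because $[a,a^\dagger]=1$. Equation (A7) also gives $\int_\omega|\chi_{\mathcal T}-\chi|^2=O(1/\mathcal T)$.

The weight $w$ is a constant minus the compactly supported function $(W^2-\omega^2)_+$. We use Eq. (A8) for the constant part and Cauchy–Schwarz for the rest, obtaining

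$$\int_\omega w\,\langle[\tilde a_\omega,\tilde a_\omega^\dagger]\rangle=\int_\omega2w\operatorname{Re}\chi+O(\mathcal T^{-1/2}).$$

Now add $\mu/\bar n$ times the first line of Eq. (A9) to Eq. (A10), and integrate. The result is

$$G^2_{\mathcal T}+\mu\,\frac{n_{\mathcal T}}{\bar n}\ge J_\theta[\eta]-O(\mathcal T^{-1/2}), \tag{A11}$$

where

$$J_\theta[\eta]=\int_\omega\big(\kappa|\eta|^2+wD+\mu\kappa|\chi|^2\big),\qquad D=2\operatorname{Re}\chi-\kappa|\chi|^2. \tag{A12}$$

We have not assumed $D\ge0$, so reservoirs with gain are included.

### A.3 Exact minimization (derivation of Eqs. (12)–(15))

#### A.3.1 The candidate response

For $\operatorname{Re}p>0$, define

$$R(p)=\frac{p+u}{p+|u|}\exp\Big[-\int_{-W}^W\frac{d\nu}{2\pi}\,\frac{\psi(\nu)}{p+i\nu}\Big],\qquad\psi(\nu)=\ln\frac\mu{\nu^2+u^2}. \tag{A13}$$

The function $\psi$ is nonnegative on the integration interval, so $|R|<1$. On the imaginary axis,

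$$|R|^2=\frac{\omega^2+u^2}m,\qquad m\equiv\max(\omega^2,W^2)+u^2=|z|^2-w+\mu. \tag{A14}$$

This is Eq. (15). Set $\chi_\theta=(1-R)/\kappa$ and $\eta_\theta=1-z\chi_\theta$.

The function $R$ extends analytically to a neighborhood of infinity, where $\ln R=-d_1/p+d_3/p^3+O(p^{-5})$. Integration by parts gives, for every $\theta\in(0,\pi)$,

$$d_1=\int_{-W}^W\frac{d\nu}{2\pi}\,\psi+|u|-u=\frac2\pi(W-u\theta)=\kappa,$$

$$d_3=\int_{-W}^W\frac{d\nu}{2\pi}\,\nu^2\psi+\frac{u^3-|u|^3}3=\frac{2W^3}{9\pi}-\frac{u^2\kappa}3.$$

Expanding the exponential, we obtain

$$\eta_\theta=\frac{G_\theta^2}{p^2}+O(p^{-3}),\qquad G_\theta^2\equiv\frac{\kappa^2}{12}+\frac{d_3}\kappa. \tag{A15}$$

In particular, $\eta_\theta\in H^2$. Substituting $W$ and $u$ shows that $G_\theta^2/\kappa^2$ equals the expression for $1/x^2$ in Eq. (12).

#### A.3.2 Global optimality

For any $\xi\in H^2$, expanding Eq. (A12) gives

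$$J_\theta[\eta_\theta+\xi]-J_\theta[\eta_\theta]=-2\operatorname{Re}\int_\omega\frac{\Phi\,\xi}z+\kappa\int_\omega\frac{m|\xi|^2}{|z|^2}, \tag{A16}$$

with $\Phi=-\kappa z\eta_\theta^*+w+\kappa(\mu-w)\chi_\theta^*$. Using $z+z^*=\kappa$ and Eq. (A14), we find

$$\Phi=\mu-z^2-mR^*=\mu-z^2-\frac{u^2-p^2}{R(p)}.$$

We claim that the last expression is bounded and analytic in $\operatorname{Re}p>0$. By Eq. (A13), $(p+u)/R$ is analytic there, and the logarithm of its modulus is the Poisson integral of $\frac12\ln m$. Since $m/|z|^2$ is bounded on the axis, $(p+u)/R=O(|z|)$ throughout the half-plane. Hence $\Phi$ is bounded on bounded sets.

At infinity, $1/R=1+\kappa/p+O(p^{-2})$. The terms of order $p^2$ and $p$ in $\Phi$ therefore cancel, which proves the claim.

It follows that $\Phi/z\in H^2$, so the linear term in Eq. (A16) vanishes by Eq. (A1). The quadratic term is positive for $\xi\ne0$. Thus $\eta_\theta$ is the unique minimizer of $J_\theta$ on $H^2$.

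#### A.3.3 Value of the minimum

At the minimizer, $\kappa D=1-|R|^2=(W^2-\omega^2)_+/\mu$. Equation (A8) gives

$$\kappa\int_\omega|\chi_\theta|^2=1-\int_\omega D=1-\frac{2W^3}{3\pi\kappa\mu}=1-\frac{\sin^2\theta}{3q}\equiv F_\theta. \tag{A17}$$

Moreover, $w=|z|^2$ wherever $D\ne0$. Direct substitution then gives

$$\kappa|\eta_\theta|^2+wD=\kappa|\eta_\theta|^2+|z|^2D=2\operatorname{Re}(z\eta_\theta).$$

The function $z\eta_\theta-G_\theta^2/z$ is bounded, analytic, and $O(p^{-2})$, so its integral along the axis vanishes. Hence $\int_\omega2\operatorname{Re}(z\eta_\theta)=G_\theta^2$. This shows that $G_\theta^2>0$ and that

$$\min_{\eta\in H^2}J_\theta[\eta]=G_\theta^2+\mu F_\theta. \tag{A18}$$

The rate $G_\theta$ is continuous in $\theta$. It diverges as $\theta\to0$ and vanishes as $\theta\to\pi$, so we may choose $\theta$ with $G_\theta=G$. Inserting Eq. (A18) into Eq. (A11) and using Eq. (4) gives $n_{\rm av}\ge\bar nF_\theta$. This proves Eq. (13).

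It remains to check that $\theta$ is unique. If $\theta'\ne\theta$, the two minimizers differ, because $q$ is strictly increasing and their bandwidths are different. At $\eta_{\theta'}$ we have $D\ge0$. Together with $w\le|z|^2$, this gives

$$G_{\theta'}^2+\mu F_{\theta'}\ge J_\theta[\eta_{\theta'}]>G_\theta^2+\mu F_\theta.$$

Thus $G_{\theta'}\le G_\theta$ implies $F_{\theta'}>F_\theta$. Exchanging $\theta$ and $\theta'$ rules out $G_{\theta'}=G_\theta$. So $F(x)$ is well defined and increasing.

Finally, expanding Eq. (12) at small $\theta$ gives

$$F=\frac{2\theta^2}5\Big[1-\frac{17\theta^2}{105}+O(\theta^4)\Big],\qquad x=\frac{2\theta^2}{5C_\infty}\Big[1+\frac{13\theta^2}{105}+O(\theta^4)\Big].$$

Eliminating $\theta$ yields Eq. (14).

### A.4 Construction of the spin chain (derivation of Eqs. (16)–(17))

We first choose a target response $\chi_{\rm opt}$. For $\kappa_0>0$, take $\chi_{\rm opt}=\chi_\theta$, evaluated at $\kappa=\kappa_0$ and $G_\theta=G$. For $\kappa_0=0$, take

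$$\chi_{\rm opt}(p)=\frac3{4W^3}\int_{-W}^W\frac{W^2-\nu^2}{p+i\nu}\,d\nu,\qquad W=\sqrt5\,G.$$

Both targets are bounded in $\operatorname{Re}p>0$. The first satisfies $|\chi_{\rm opt}|\le2/\kappa_0$, and the second is the Cauchy transform of a compactly supported Lipschitz density.

Let $\tau_{\rm opt}=\int_\omega|\chi_{\rm opt}|^2$. In the first case it equals $F(\kappa_0/G)/\kappa_0$, by Eq. (A17). In the second it equals $3\pi/5W=C_\infty/G$, by Parseval's theorem. In both cases, $F(\kappa/G)/\kappa\to\tau_{\rm opt}$ as $\kappa\to\kappa_0$.

The function $1/\chi_{\rm opt}-\kappa_0/2$ has positive real part in the half-plane. For $\kappa_0>0$ this holds because it equals $\frac{\kappa_0}2\frac{1+R}{1-R}$, and for $\kappa_0=0$ because $\operatorname{Re}\chi_{\rm opt}>0$. It is real for real $p$, is imaginary on the axis at large $|\omega|$, and behaves as $p+G^2/p+\dots$ at infinity. The Herglotz representation therefore gives

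$$\frac1{\chi_{\rm opt}(p)}=p+\frac{\kappa_0}2+\Sigma(p),\qquad\Sigma(p)=\int\frac{d\sigma(\nu)}{p+i\nu},$$

where $\sigma$ is a positive, even, compactly supported measure of mass $G^2$. Its support is infinite, because $\operatorname{Re}\Sigma>0$ inside the band.

The recurrence coefficients $\lambda_k>0$ of the polynomials orthonormal with respect to $\sigma$ define the continued fractions

$$\Sigma_M(p)=\cfrac{G^2}{p+\cfrac{\lambda_1^2}{p+\dots+\cfrac{\lambda_{M-1}^2}p}}.$$

By Markov's theorem [15], $\Sigma_M\to\Sigma$ uniformly on sets at positive distance from the segment of the imaginary axis that carries $\sigma$. For $\kappa_0=0$, the target is the transform of the Gegenbauer weight $W^2-\nu^2$. Its squared recurrence coefficients are $W^2j(j+2)/[(2j+1)(2j+3)]$. The case $j=1$ gives $G^2$, and $j=k+1$ gives Eq. (17).

Build an $M$-spin chain with these couplings and a common reset rate $\gamma$. At $\kappa=\kappa_0$, Eq. (A4) gives $\tau=\int_\omega|\chi_M|^2$, where

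$$\frac1{\chi_M(p)}=p+\frac{\kappa_0}2+\Sigma_M(p+\gamma/2).$$

Choose $M$ so large that $|\Sigma_M-\Sigma|\le\gamma/2$ on the line $\operatorname{Re}p=\gamma/2$. On the imaginary axis we then have

$$\Big|\frac1{\chi_M(p)}-\frac1{\chi_{\rm opt}(p+\gamma/2)}\Big|\le\gamma.$$

Shifting an $H^2$ function to the right does not increase its norm. For small $\gamma$ it follows that

$$\tau\le\frac{\tau_{\rm opt}}{(1-\gamma\sup|\chi_{\rm opt}|)^2}\le(1+\varepsilon)\,\tau_{\rm opt}. \tag{A19}$$

Now hold this chain fixed. Every eigenvalue of $ih+\Gamma/2$ has positive real part, even at $\kappa=0$. An undamped eigenvector would have to be proportional to $e_0$, which is impossible for $G>0$. Hence $Q$, $\tau$, and $K$ are continuous at $\kappa_0$.

With $r_1=0$, Eq. (9) gives $n_{ss}=\kappa\bar n\,\tau\,[1+O(\kappa\bar n)]$. Combining this with Eq. (A19) proves Eq. (16).

### A.5 Collective Dicke transition (derivation of Eq. (18))

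The lower bound is Eq. (13) with $G=G_N$. For the upper bound, we use confinement by strong dissipation [16].

Let $|D_k\rangle$ be the symmetric state of the active dots with $k=\lfloor(N-1)/2\rfloor$ excitations. Let $\Pi$ project onto the span of $|D_k\rangle$ and $|D_{k+1}\rangle$, and set $c_1=|D_k\rangle\langle D_{k+1}|$. Then $\Pi L\Pi=G_Nc_1$.

Take the chain of Appendix A.4 with $G=G_N$. Use this $c_1$ in its exchange and reset terms, but keep the physical cavity coupling $L$. Call the resulting generator $\mathcal L_0$. Add the Lindblad term $\Lambda\mathcal Z$, with

$$\mathcal Z\rho=|D_k\rangle\langle D_k|\otimes\operatorname{Tr}_A(\Pi^\perp\rho)-\tfrac12\{\Pi^\perp,\rho\}.$$

Here $\Pi^\perp=1-\Pi$, and $\operatorname{Tr}_A$ is the trace over the active dots. This term acts only on the reservoir, so it is admissible. The map

$$\mathcal P\rho=\Pi\rho\Pi+|D_k\rangle\langle D_k|\otimes\operatorname{Tr}_A(\Pi^\perp\rho)$$

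satisfies $\mathcal{PZ}=0$.

Fix $\kappa$ and $\bar n$, and let $\rho_\Lambda$ be a steady state. Equation (A2) bounds its photon moments uniformly in $\Lambda$. Along a sequence $\Lambda\to\infty$, the states therefore converge in trace norm to a state $\rho_\infty$, and their photon numbers converge as well.

The steady-state equation implies $\mathcal Z\rho_\Lambda=-\mathcal L_0\rho_\Lambda/\Lambda$ and $\mathcal{PL}_0\rho_\Lambda=0$. Each Fock-basis element of these equations involves finitely many elements of $\rho_\Lambda$, so we may pass to the limit.

The first equation gives $\mathcal Z\rho_\infty=0$, and hence $\rho_\infty=\Pi\rho_\infty\Pi$. On such states, $\mathcal{PL}_0$ is exactly the generator (6) of the chain with coupling $G_N$. The second equation thus shows that $\rho_\infty$ is a steady state of that chain. Equation (16) now gives Eq. (18), since $\varepsilon$ is arbitrary.

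### A.6 Photon number at a chosen time (derivation of Eq. (20))

Let $\epsilon^2=\kappa(\bar n+1)/G$. By enlarging $K_0$, we may assume that $\epsilon$ is small. We may also assume $n(t)\le\epsilon^2$, since Eq. (20) is otherwise immediate. All constants below are absolute.

Consider $t-\pi/2G\le s\le t$. Equation (3) gives $|\dot n|\le2G(1+n)$, so $n(s)=O(1)$ on this interval. Define $\varphi(s)=\langle[a(t),a^\dagger(s)]\rangle$. Equations (A5) and (A6), with $X=a(t)$ and $B\propto\int\varphi(s)b(s)\,ds$, give

$$n(t)\ge\kappa\bar n\int_{t-\pi/2G}^t|\varphi(s)|^2\,ds. \tag{A20}$$

We bound $\varphi$ by a speed-limit argument of Mandelstam–Tamm type [17]. Regard operators as vectors with the inner product $\operatorname{Re}\langle XY^\dagger\rangle$. The path $A(s)=a(t)+i\int_s^tL(s')\,ds'$ has speed at most $G$. By Eq. (3),

$$a(s)-A(s)=\int_s^t\Big(\frac\kappa2a-\sqrt\kappa\,b\Big)ds',$$

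which has norm $O(\epsilon)$.

Since $a(s)$ has norm $\sqrt{1+n(s)}\ge1$, the path stays at distance at least $1-O(\epsilon)$ from the origin. The angle between $A(s)$ and $A(t)=a(t)$ is therefore at most $G(t-s)+O(\epsilon)$. It follows that

$$\operatorname{Re}\langle a(t)a^\dagger(s)\rangle\ge\cos G(t-s)-O(\epsilon).$$

In addition, $|\langle a^\dagger(s)a(t)\rangle|\le\sqrt{n(s)n(t)}=O(\epsilon)$. Hence $\operatorname{Re}\varphi(s)\ge\cos G(t-s)-O(\epsilon)$. Inserting this into Eq. (A20) proves Eq. (20).

## References

1. D. Vashaee and J. Abouie, *Reservoir-Engineered Refrigeration of a Superconducting Cavity with Double-Quantum-Dot Spin Qubits*, arXiv preprint (January 2026).
2. D. Vashaee and J. Abouie, arXiv:2512.06996.
3. K. Henschel, J. Majer, J. Schmiedmayer, and H. Ritsch, arXiv:1007.0116.
4. H. Wu, S. Mirkhanov, W. Ng, and M. Oxborrow, arXiv:2104.00268.
5. X. Wang, S. Vinjanampathy, F. W. Strauch, and K. Jacobs, Phys. Rev. Lett. **110**, 157207 (2013); arXiv:1205.3456.
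6. K. Kumasaki, T. Yada, K. Funo, and T. Sagawa, arXiv:2503.04270.
7. H. Odajima, R. Honma, A. Dechant, and T. Van Vu, arXiv:2612.38915.
8. R. M. Fano, J. Franklin Inst. **249**, 57 and 139 (1950).
9. E. A. Gislason, N. H. Sabelli, and J. W. Wood, Phys. Rev. A **31**, 2078 (1985).
10. C. M. Caves, Phys. Rev. D **26**, 1817 (1982).
11. A. W. Chin, Á. Rivas, S. F. Huelga, and M. B. Plenio, J. Math. Phys. **51**, 092109 (2010).
12. K. D. B. Higgins *et al.*, Nat. Commun. **5**, 4705 (2014).
13. C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
14. I. Wilson-Rae *et al.*, New J. Phys. **10**, 095007 (2008); arXiv:0805.1431.
15. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sec. 3.5.
16. P. Zanardi and L. Campos Venuti, Phys. Rev. Lett. **113**, 240406 (2014).
17. L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).
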